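# The Price of Instance Optimality in Distribution Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collision statistics give worst-case optimal testers for uniformity and closeness. We ask how many samples a single tester needs to match, on every input, the best $m$-sample test that knows the input up to relabeling. The answer is $O(m)$ for uniformity, $\Theta(m^{7/6})$ for closeness and classification, and $\Theta(m^{4/3})$ for the hardest symmetric property of one distribution. The closeness result closes a polynomial gap dating from 2012. We also answer two questions of Blanc, Canonne and Waingarten: high entropy has a nearly instance-optimal tester, but some convex symmetric properties do not. The main tool is a Hellinger comparison of two permutation mixtures in terms of power sums.

## 1. Introduction

Diakonikolas, Gouleakis, Peebles and Price [DGPP] proved that counting pairwise collisions is optimal in the worst case for testing uniformity and $\ell_2$-closeness. On a particular input, however, a worst-case optimal tester can be polynomially worse than the best test for that input. We study the instance-by-instance question, in the model of [ADJOP, ADJOPS, BCW].

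An *input* is a distribution on $[k]$, or a pair of distributions, in which case samples are drawn from each. A *symmetric property* $\mathcal P$ is a set of inputs closed under relabeling $[k]$.

Let $\mathrm{opt}_{\mathcal P}(p)$ be the least number of samples with which some test accepts every member of $\mathcal P$ and rejects every relabeling of $p$, each with probability at least $9/10$. This test may depend on $p$.

Let $N_{\mathcal P}(m)$ be the least number of samples with which a *single* test accepts every member of $\mathcal P$ and rejects every $p$ with $\mathrm{opt}_{\mathcal P}(p)\le m$, again with probability at least $9/10$.

A *uniformity tracker* [BCW] is given no budget. It reads samples until it rejects, and on the uniform distribution it may ever reject with probability at most $\delta$.

### Best previous results

- **Closeness and classification.** Acharya, Das, Jafarpour, Orlitsky, Pan and Suresh [ADJOPS] proved an upper bound of $\tilde O(m^{3/2})$ and a lower bound of $\tilde\Omega(m^{7/6})$. I know of no later improvement.
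- **Uniformity.** Blanc, Canonne and Waingarten [BCW] proved $N(m)\le m\,\mathrm{polylog}(m)$ and gave a $\mathrm{polylog}(\mathrm{opt})$-competitive tracker. They asked whether high entropy, and more generally every convex symmetric property, has a nearly instance-optimal tester.
- **General symmetric properties.** Profile counting, as in [ADOS], loses a factor $e^{O(\sqrt N)}$ in error probability with $N$ samples, and so gives $O(m^2)$. Substituting the improved factor $\exp(N^{1/3+o(1)})$ of Han and Shiragur [HS] would give $m^{3/2+o(1)}$.

### New results

**Theorem 1.** The following hold with absolute constants. All upper bounds are independent of $k$.

**(a) Uniformity.** $N(m)=O(m)$. There is a tracker that stops after $O\big(\mathrm{opt}\cdot(\log\log(10\,\mathrm{opt})+\log(1/\delta))\big)$ samples in expectation. The $\log\log$ factor is necessary, even for $k=2$.

**(b) Closeness.** For $\mathcal P=\{(p,q):p=q\}$, we have $N(m)=O(m^{7/6})$. For every large $m$ there is a $k$ for which $N(m)=\Omega(m^{7/6})$.

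**(c) All symmetric properties.** Every symmetric property of one distribution has $N(m)=O(m^{4/3})$. For every large $m$, some such property has $N(m)=\Omega(m^{4/3})$.

**(d) Convex properties.** For every $h$, the property "Shannon entropy at least $h$" has $N(m)=O(m\log (2m))$. For every large $m$, some convex symmetric property has $N(m)\ge m^{21/20}$.

The testers in (a) and (b) are explicit and run in polynomial time. I make no running-time claim for (c) or (d), and I do not claim that the two bounds in (d) are tight.

**Classification.** A classifier receives training samples from $p$ and from $q$, and must decide which of them generated a test sample. The following reductions (compare [ADJOPS]) show that its competitive complexity is also $\Theta(m^{7/6})$.

A closeness tester, applied to the first training sample and the test sample, is a classifier. Conversely, run a classifier twice with the same training data, on fresh test samples from $p$ and then from $q$. It answers "first, then second" with probability at most $1/4$ if $p=q$. It does so with probability at least $4/5$ if it classifies $(p,q)$ with error $1/10$. Both reductions apply to tailored tests and to universal tests.

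### Method and credit

A pilot sample splits the domain into $O(m^{1/3})$ blocks of nearly equal probabilities. In each block we estimate moments by centered multiway collision counts, following the local moment method of Han, Jiao and Weissman [HJW].

The new step, Lemma 3, shows that these moments control every symmetric test. It bounds *squared Hellinger distance*, so the blocks combine in Euclidean norm. With $D$ blocks, testing whether the moment vector is zero costs a factor $\sqrt D$, and learning it costs a factor $D$. This explains the exponents $7/6$ and $4/3$.

Lemma 2 adapts the method of Han and Niles-Weed [HN]. The treatment of rare elements parallels Valiant [V].

## 2. Preliminaries

Throughout, $c$ and $C$ denote positive absolute constants. Write $\Pi_\mu$ for the Poisson law of mean $\mu$, or for a product of Poisson laws if $\mu$ is a vector.

For nonnegative measures, put $H(P,Q)=\|\sqrt P-\sqrt Q\|_2$. This is a metric and contracts under Markov kernels. For probability measures, $\mathrm{TV}\le H$ and $H^2\le\chi^2$, and $H^2$ is subadditive over products. Also $H(\Pi_\mu,\Pi_\rho)\le\|\sqrt\mu-\sqrt\rho\|_2$. For complex $\mu$ and real $\nu>0$,
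$$\sum_x\frac{|\Pi_\mu(x)-\Pi_\nu(x)|^2}{\Pi_\nu(x)}=e^{|\mu-\nu|^2/\nu}-1. \tag{1}$$

Let $\mathrm{Sym}(P_1,\dots,P_K)$ be the law of independent draws from the $P_i$, listed in uniformly random order. Abbreviate $\mathrm{Sym}(\mu)=\mathrm{Sym}(\Pi_{\mu_1},\dots,\Pi_{\mu_K})$.

**Poissonization.** With $\mathrm{Poi}(n)$ samples from $p$, the counts are independent with laws $\Pi_{np_i}$. If $n\ge10m$, then $\Pr[\mathrm{Poi}(n)<m]<0.02$. Hence
$$\mathrm{opt}_{\mathcal P}(p)\le m\ \Longrightarrow\ \mathrm{TV}\big(\mathrm{Sym}(np),\mathrm{Sym}(nq)\big)\ge 3/4\quad\text{for all }q\in\mathcal P. \tag{2}$$
In the upper bounds, $n=10m$, and we may assume that $n$ exceeds any given constant. It suffices to give Poissonized tests with error $1/5$, since truncation and majority voting cost a constant factor.

**Centered collision counts.** For $X\sim\Pi_{M\mu}$ and a center $\nu$, define
$$g_r(X;\nu)=\sum_{j=0}^r\binom rj(-\nu)^{r-j}\,\frac{X(X-1)\cdots(X-j+1)}{M^j}.$$
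The exponential generating function is $G(t)=e^{-\nu t}(1+t/M)^X$, and $\mathbb E\,G(s)G(t)=e^{(\mu-\nu)(s+t)+st\mu/M}$. Comparing coefficients and using $\binom rj j!\le r^j$ gives
$$\mathbb E g_r=(\mu-\nu)^r,\qquad \mathbb E g_r^2\le\big((\mu-\nu)^2+r\mu/M\big)^r. \tag{3}$$
By the mean value theorem,
$$\operatorname{Var}g_r\le \frac{r^2\mu}{M}\big((\mu-\nu)^2+r\mu/M\big)^{r-1}. \tag{4}$$

## 3. Comparing permutation mixtures

Fix a probability measure $R$ on a countable set and an integer $K$. We work in the symmetric tensor algebra over a finite-dimensional space of real mean-zero functions in $L^2(R)$. Thus $f_1\cdots f_r$ denotes the average of $f_1(x_1)\cdots f_r(x_r)$ over all orderings of the variables, with its $L^2(R^r)$ norm. Averaging is a contraction, so $\|AB\|\le\|A\|\|B\|$ for homogeneous $A$ and $B$.

For $A$ of degree $r\le K$, define
$$U_K(A)(x_1,\dots,x_K)=\binom Kr^{-1}\sum_{|I|=r}A(x_I).$$
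Set $U_K(A)=0$ for $r>K$, and extend linearly. Terms with different index sets $I$ are orthogonal. So different degrees have orthogonal images, and $\|U_KA\|^2=\|A\|^2/\binom Kr$.

If $P_i=(1+u_i)R$, then $\mathrm{Sym}(P_1,\dots,P_K)$ has density $U_K\big(\prod_i(1+u_i)\big)$ with respect to $R^K$. This also holds for signed $P_i$ of total mass one.

**Lemma 2.** Suppose $\beta=\frac1K\big(\|\sum_i u_i\|^2+\sum_i\|u_i\|^2\big)\le1/50$. Then $\|U_K(\prod_i(1+u_i))-1\|\le6\sqrt\beta$.

*Proof.* Let $e_r$ be the elementary symmetric polynomial. For $z\in\mathbb C^K$, put $Y=|\sum z_i|^2+\sum|z_i|^2$. We have
$$\Big|\prod_i(1+tz_i)\Big|\le\exp\Big(|t|\,\big|\textstyle\sum z_i\big|+\tfrac12|t|^2\sum|z_i|^2\Big).$$
Cauchy's estimate on the circle $|t|=\sqrt{r/Y}$ gives $|e_r(z)|^2\le e^{3r}(Y/r)^r$.

Substitute independent standard complex Gaussians $\zeta$ for an orthonormal basis of the function space. Checking on monomials shows that $\mathbb E|A(\zeta)|^2=r!\|A\|^2$ for $A$ of degree $r$. With $z_i=u_i(\zeta)$, Minkowski's inequality gives $\mathbb EY^r\le r!(K\beta)^r$. Therefore
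$$\|e_r(u)\|^2\Big/\binom Kr\le e^{3r}(K\beta/r)^r(r/K)^r=(e^3\beta)^r.$$
Sum over $r\ge1$. ∎

In the next lemma, neither mixture needs to be close to $R^K$.

**Lemma 3.** Let $P_i=(1+u_i)R$ and $Q_i=(1+v_i)R$, for $i\le K$, be probability measures with $u_i\ge-1/2$, $\|u_i\|\le1/100$ and $v_i\in L^2(R)$. Put
$$\Delta_s=\sum_i(v_i^s-u_i^s),\qquad \delta=K^{-1/2}\sum_{s\ge1}20^s\|\Delta_s\|,$$
where the powers are tensor powers. Then $H(\mathrm{Sym}(P),\mathrm{Sym}(Q))\le3\delta$.

*Proof.* Let $\Lambda\ge2^{-K}$ be the density of $\mathrm{Sym}(P)$, and put $\|f\|_*^2=\int f^2/\Lambda\,dR^K$. We claim that for $A$ of degree $1\le r\le K$,
$$\Big\|U_K\Big(A\prod_i(1+u_i)\Big)\Big\|_*\le20^r\sqrt{r!/K^r}\,\|A\|. \tag{5}$$

Let $S$ be a uniformly random subset of $[K]$, and let $\ell=K-|S|$. Then
$$\prod_i(1+u_i)=\mathbb E_S\prod_{i\in S}(1+2u_i).$$
Split this expectation according to whether $\ell\ge r$.

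*The part with $\ell\ge r$.* Let $\Lambda_S(x)=\prod_{i\in S}(1+2u_i(x_i))$, which is a probability density. Averaging $\Lambda_S$ over $S$ and over permutations of the coordinates gives $\Lambda$. Applying the same average to
$$\mathbf 1_{\ell\ge r}\,\Lambda_S(x)\,U_\ell(A)(x_{S^c})$$
gives the part under consideration. By Cauchy–Schwarz, its squared $*$-norm is at most $\|A\|^2\,\mathbb E\big[\mathbf 1_{\ell\ge r}/\binom \ell r\big]$.

For $\ell\ge r$ we have $\binom{\ell+r}r\le4^r\binom \ell r$. Moreover,
$$\mathbb E\binom{\ell+r}r^{-1}=2^{-K}\sum_{\ell=0}^K\binom{K+r}{\ell+r}\Big/\binom{K+r}r\le\frac{2^rr!}{K^r}.$$
So this part has $*$-norm at most $8^{r/2}\sqrt{r!/K^r}\|A\|$.

*The part with $\ell<r$.* We have $\Pr[\ell<r]\le8^r\,\mathbb E8^{-\ell}=8^r(9/16)^K$. For each $S$, the corresponding function has $L^2(R^K)$ norm at most $1.02^K\|A\|$. So this part has $*$-norm at most
$$8^r\big(\tfrac9{16}\cdot1.02\sqrt2\big)^K\|A\|\le8^re^{-K/8}\|A\|\le16^r\sqrt{r!/K^r}\|A\|.$$
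The last step uses $e^{K/4}\ge(K/4)^r/r!$. This proves (5).

As formal power series,
$$\prod_i(1+v_i)=\prod_i(1+u_i)\cdot\exp\Big(\sum_{s\ge1}(-1)^{s-1}\Delta_s/s\Big).$$
Apply $U_K$, which discards degrees above $K$. A product $\Delta_{s_1}\cdots\Delta_{s_j}$ of total degree $r\le K$ has $j\le r$, so $r!/K^r\le j!/K^j$. Hence (5) gives
$$\sqrt{\chi^2(\mathrm{Sym}(Q)\,\|\,\mathrm{Sym}(P))}\le\sum_{j\ge1}\delta^j/\sqrt{j!}.$$
This is at most $2\delta$ if $\delta\le1/2$. Otherwise $H\le\sqrt2\le3\delta$. ∎

**Lemma 4.** For every $a>0$ there is $w\in(0,a/4]$ with the following property. Let $d\le2$ and $\nu\ge a^2$. For $i\le K$, let
$$\mu_i=\nu\mathbf 1+w\sqrt\nu\,z_i,\qquad \mu_i'=\nu\mathbf 1+w\sqrt\nu\,z_i',\qquad z_i,z_i'\in[-1,1]^d.$$
Then
$$H^2(\mathrm{Sym}(\mu),\mathrm{Sym}(\mu'))\le\frac1K\sum_{\alpha\in\mathbb N^d\setminus\{0\}}\Big(\sum_i \big(z_i^\alpha-(z_i')^{\alpha}\big)\Big)^2.$$

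*Proof.* First take $d=1$. Let $\nu_\pm=\nu\pm2w\sqrt\nu\ge\nu/2$, and let $R=\min(\Pi_{\nu_-},\Pi_{\nu_+})/Z$, where $Z\le1$ is the normalizing constant. Then $1/R\le1/\Pi_{\nu_-}+1/\Pi_{\nu_+}$.

Use the norm $(\sum|f|^2/R)^{1/2}$, which dominates the $\ell_1$ norm. By (1), all $\Pi_\mu$ with complex $|\mu-\nu|\le2w\sqrt\nu$ are within $O(w)$ of each other. Since $|ZR-\Pi_{\nu_+}|\le|\Pi_{\nu_-}-\Pi_{\nu_+}|$, they are also within $O(w)$ of $ZR$. It follows that $Z=1-O(w)$, and that
$$u(z)=\Pi_{\nu+w\sqrt\nu z}/R-1$$
has $L^2(R)$ norm $O(w)$ for complex $|z|\le2$. For real $z$ in this range, log-concavity of $\mu\mapsto\Pi_\mu(x)$ gives $1+u(z)\ge Z$.

For $d=2$, take products. In either case, for small $w$, the map $u$ is analytic with $\|u\|\le1/100$ on the polydisc of radius $2$, and $u\ge-1/2$ at its real points.

By Cauchy's estimate, the coefficient of $z^\alpha$ in the tensor power $u(z)^s$ has norm at most $100^{-s}2^{-|\alpha|}$. Let $\Gamma^2$ denote the sum over $\alpha$ in the statement. Since $\sum_{\alpha\ne0}4^{-|\alpha|}<1$, Cauchy–Schwarz gives $\|\Delta_s\|\le100^{-s}\Gamma$. Lemma 3 now applies with $\delta\le\Gamma/(4\sqrt K)$. ∎

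## 4. Uniformity: proof of Theorem 1(a)

Put $\lambda=n/k$ and $d_i=np_i-\lambda$. Define
$$A_r=\sum_i|d_i|^r,\qquad b_r=\max\big\{k^{1/(2r)}\sqrt{r\lambda},\ r\big\}.$$
Let $J$ be the least integer $r\ge2$ with $r\ge k^{1/r}\lambda$. Then $J=O(1+\lambda+\log k)$ and $b_J=J$. For $2\le r<J$ we have $b_r^{2r}=k(r\lambda)^r$. Put $b_*=\min_{2\le r\le J+1}b_r$.

Fix a small constant $\varepsilon$, and then a large constant $M\ge\varepsilon^{-2}$.

**The test.** Draw $\mathrm{Poi}(Mn)$ samples, with counts $X_i$. Accept if and only if
$$\max_i|X_i/M-\lambda|\le\varepsilon b_*\quad\text{and}\quad \Big|\sum_ig_r(X_i;\lambda)\Big|\le(\varepsilon b_r)^r\ \text{ for all }2\le r\le J+1.$$

**Completeness.** Let $p$ be uniform. By (3) and Chebyshev's inequality, the second condition fails with probability at most $\sum_{r\ge2}(\varepsilon^2M)^{-r}$.

By Bennett's inequality, the first condition fails with probability at most
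$$2k\exp\big(-\tfrac12M\varepsilon^2\,b_*\log(1+b_*/\lambda)\big).$$
Since $b_r\ge r$, Bernoulli's inequality gives, for every $r$,
$$b_r\log(1+b_r/\lambda)\ge r\log\big(1+b_r^2/(r\lambda)\big)\ge r\log(1+k^{1/r})\ge\log(1+k).$$
So both failure probabilities are small when $M$ is large.

**Soundness.** Suppose the test accepts $p$ with probability more than $1/10$. We show that $\mathrm{opt}(p)>m$.

*Step 1: all moments are small.* The variance of $X_i/M$ is at most $(\lambda+|d_i|)/M$, and $b_*\ge\max(1,\sqrt\lambda)$. Chebyshev's inequality therefore forces $|d_i|\le2\varepsilon b_*$ for every $i$. By (3),
$$\operatorname{Var}\sum_ig_r(X_i;\lambda)\le2^r\big[(\varepsilon b_r)^{2r}+(3\varepsilon b_r)^rA_r\big].$$
The mean $\sum_i d_i^r$ must lie within four standard deviations of the acceptance interval. Using $4\sqrt{xy}\le x/2+8y$, we get
$$\Big|\sum_id_i^r\Big|\le A_r/2+(C\varepsilon b_r)^r\qquad(2\le r\le J+1). \tag{6}$$
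For even $r$, this gives $A_r\le(C\varepsilon b_r)^r$ after increasing $C$. For odd $r$ with $3\le r\le J$, there are two cases.

- If $\lambda\ge r+1$, then $b_s^s=\sqrt k(s\lambda)^{s/2}$ for $s\le r+1$. Hence $A_r\le\sqrt{A_{r-1}A_{r+1}}\le2(C\varepsilon b_r)^r$.
- If $\lambda<r+1$, then $\lambda b_{r-1}^{r-1}\le2b_r^r$. Since $d_i\ge-\lambda$, we have $A_r\le\sum_i d_i^r+2\lambda A_{r-1}$. Combining this with (6) gives $A_r\le2(C\varepsilon b_r)^r+8(C\varepsilon)^{r-1}b_r^r$.

In all cases, $A_r\le(\theta b_r)^r$ for $2\le r\le J$, where $\theta=O(\sqrt\varepsilon)$.

*Step 2: small moments imply indistinguishability.* Replace $\Pi_{\lambda+d_i}$ by its Taylor polynomial in $d_i$ of degree $J-1$. This is a signed measure $(1+u_i)\Pi_\lambda$ of mass one.

Since $\|\partial_\mu^J\Pi_\mu\|_1\le2^J$, the $\ell_1$ errors sum to at most $2^JA_J/J!\le(2e\theta)^J$. So the product measure changes by $O(\theta)$ in $\ell_1$.

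The identity $\sum_x\Pi_{\lambda+s}\Pi_{\lambda+t}/\Pi_\lambda=e^{st/\lambda}$ shows that the functions $\partial_\lambda^r\Pi_\lambda/\Pi_\lambda$ are orthogonal, with squared norms $r!/\lambda^r$. Using $\sum_i d_i=0$, the parameter of Lemma 2 is therefore
$$\beta=\sum_{1\le r<J}\frac{(\sum_id_i^r)^2+\sum_id_i^{2r}}{k\,r!\,\lambda^r}\le\frac{A_2}{k\lambda}+\sum_{2\le r<J}\frac{2A_r^2}{k\,r!\,\lambda^r}\le4\theta^2+2\sum_{r\ge2}(e\theta^2)^r.$$
Thus $\mathrm{TV}(\mathrm{Sym}(np),\Pi_\lambda^{\otimes k})=O(\theta)<3/4$, and (2) gives $\mathrm{opt}(p)>m$.

**Tracking.** In epoch $j$, run the test on fresh samples with budget $2^j$, amplified to error $\delta/(10j^2)$. Once $2^j\ge\mathrm{opt}$, each epoch rejects with probability at least $9/10$. Summing the costs gives the stated expectation.

Necessity of the $\log\log$ factor is essentially due to Farrell [F]. Here is a short proof. Take $k=2$, $\delta=1/10$, and a coin of bias $\theta_j=2^{-j^2}$, so that $\mathrm{opt}=\Theta(\theta_j^{-2})$. Suppose that for all large $j$ the stopping time $T$ has mean at most $c\theta_j^{-2}\log j$, where $c$ is small.

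By the inequalities of Pinsker and Markov, the event
$$c\theta_j^{-2}<T\le10c\theta_j^{-2}\log j$$
has probability at least $1/2$ under this coin. Data processing for KL divergence shows that it has probability at least $j^{-80c}/4$ under the fair coin. These events are disjoint for large $j$, yet their probabilities have a divergent sum. This is a contradiction. ∎

## 5. The remaining upper bounds

### 5.1 Statistics that control every symmetric test

Fix a small constant $a$, and take $w$ from Lemma 4. Put $\gamma=w/48$, and fix a constant $\eta$ much smaller than $\gamma$. Let $L=\lceil\log n\rceil$. Let $M$ be an integer with $C_0\log n\le M\le n^{0.4}$, where $C_0$ is a large constant. Write $\mu=np$.

**The pilot.** Draw $\mathrm{Poi}(Mn)$ samples, and let $\hat\mu_i$ be the $i$-th count divided by $M$. With probability at least $0.99$,
$$|\sqrt{\hat\mu_i}-\sqrt{\mu_i}|\le\eta\quad\text{for all }i. \tag{7}$$
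Indeed, at most $n^3$ indices have $\mu_i\ge n^{-2}$, and by the Chernoff bound each fails with probability at most $2e^{-\eta^2M}$. Any other index can fail only if it appears twice. The total probability of that is at most $M^2/n$. From now on, condition on a pilot satisfying (7).

Call a nonnegative vector $\rho$ *compatible* if $\sum_i\rho_i=n$ and $|\sqrt{\rho_i}-\sqrt{\hat\mu_i}|\le3\eta$ for all $i$. A pair of vectors (the case $d=2$) is compatible if both vectors are.

The *light block* is $B_0=\{i:\hat\mu_i<a^2\}$. Compatible entries there are at most $4a^2$. The other indices are *heavy*, and there are $O(n)$ of them.

A *heavy block with center* $\nu\ge a^2$ is a set of heavy indices satisfying $|\sqrt{\hat\mu_i}-\sqrt\nu|\le\gamma$. On such a block, compatible entries satisfy
$$z_i:=\frac{\rho_i-\nu\mathbf 1}{w\sqrt\nu}\in[-1/4,1/4]^d.$$

The *standard partition* cuts the range $\sqrt{\hat\mu_i}\ge a$ into intervals of length $\gamma$. An index in the $j$-th interval has $\mu_i\ge cj^2$. Since $\sum_i\mu_i=n$, there are only $D=O(n^{1/3})$ nonempty blocks.

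Given disjoint nonempty heavy blocks $B_1,\dots,B_D$, define
$$F_\rho(x)=\sum_{i\in B_0}\Pi_{\rho_i}(x)\quad(x\ne0),\qquad v_\rho=\Big(|B_j|^{-1/2}\sum_{i\in B_j}z_i^\alpha\Big)_{j\le D,\ 1\le|\alpha|\le L}.$$

**Proposition 5.** If $\rho$ and $\rho'$ are compatible and agree outside $B_0\cup\dots\cup B_D$, then
$$\mathrm{TV}(\mathrm{Sym}(\rho),\mathrm{Sym}(\rho'))\le\tfrac1{10}+\sqrt2\,H(F_\rho,F_{\rho'})+\|v_\rho-v_{\rho'}\|_2.$$
This remains true if the entries of $\rho$ and $\rho'$ do not sum to $n$.

*Proof.* Permuting only within blocks can only increase the distance. By Lemma 4 and subadditivity, the heavy blocks together have squared Hellinger distance at most
$$\|v_\rho-v_{\rho'}\|^2+O(n)\sum_{r>L}(r+1)16^{-r}=\|v_\rho-v_{\rho'}\|^2+o(1).$$

For the light block, let $K=|B_0|$, and let $R$ be the average of the $\Pi_{\rho_i}$ over $B_0$. In Lemma 2 we then have $\sum_i u_i=0$ and
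$$\beta\le\sum_x\max_{i\in B_0}\Pi_{\rho_i}(x)-1\le e^{8a^2}-1.$$
For small $a$, the light block is therefore within total variation $1/40$ of $R^K$. The same holds for $\rho'$ and its average $R'$.

Finally, $H^2(R^K,R'^K)\le KH^2(R,R')$. The terms with $x\ne0$ contribute $H^2(F_\rho,F_{\rho'})$. By Cauchy–Schwarz, $|KR(0)-KR'(0)|^2\le2K\,H^2(F_\rho,F_{\rho'})$. Since $R(0),R'(0)\ge1/2$, the term $x=0$ contributes at most $H^2(F_\rho,F_{\rho'})$ as well. ∎

**Estimating $F$.** Suppose the true means $\mu$ are compatible. Over $M$ fresh batches of $\mathrm{Poi}(n)$ samples, let $\hat F(x)$ be the average number of light indices with count $x$. It is unbiased, with variance at most $F_\mu(x)/M$. Also $F_\mu(x)\le n(4a^2)^{|x|-1}$. Hence
$$\mathbb E\,H^2(\hat F,F_\mu)\le\sum_{x\ne0}\min\{1/M,\,2F_\mu(x)\}=O(\log^dn/M). \tag{8}$$

**Estimating $v$.** With $\mathrm{Poi}(Mn)$ fresh samples, estimate $z_i^r$ by $g_r(X_i;\nu)/(w\sqrt\nu)^r$. For $d=2$, multiply the two independent estimators. Let $r=|\alpha|\le L$. By (3), the estimator of $z_i^\alpha$ has second moment at most $\prod_{b\le d}(z_{i,b}^2+Cr/M)^{\alpha_b}$, and each base is at most $1/8$. Its variance is therefore $O(r^28^{-r}/M)$. We obtain an unbiased estimator $V$ of $v_\mu$ for which
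$$\operatorname{Cov}V\text{ is block diagonal, and each of its }D\text{ blocks has trace }O(1/M). \tag{9}$$

### 5.2 All symmetric properties

Use the standard partition and $M=\lceil Cn^{1/3}\rceil$. Let $\mathcal C$ be the set of compatible $\rho$ satisfying
$$H(F_\rho,\hat F)\le1/20,\qquad\|v_\rho-V\|\le1/20. \tag{10}$$
Accept if and only if $nq\in\mathcal C$ for some $q\in\mathcal P$.

By (8), (9) and Markov's inequality, $\mu\in\mathcal C$ with probability at least $0.9$. On this event, the test accepts if $p\in\mathcal P$. By Proposition 5, the symmetrized laws of any two members of $\mathcal C$ are at total variation distance less than $1/2$. So on the same event, (2) shows that the test rejects if $\mathrm{opt}(p)\le m$. This proves the upper bound in (c). ∎

### 5.3 Closeness

Use the standard partition and $M=\lceil Cn^{1/6}\rceil$. Put $\mu=np$, $\mu'=nq$ and $\bar\mu=(\mu+\mu')/2$.

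Draw a second pilot $\hat\mu'$ from $q$, and condition on its version of (7). Reject if $|\sqrt{\hat\mu_i}-\sqrt{\hat\mu_i'}|>2\eta$ for some $i$. This cannot happen when $p=q$. If it does not happen, both $(\mu,\mu')$ and $(\bar\mu,\bar\mu)$ are compatible.

Let $T$ be the Markov kernel that takes a count pair $(x_1,x_2)$ and resplits $x_1+x_2$ by fair coins. With $F=F_{(\mu,\mu')}$, we have $F_{(\bar\mu,\bar\mu)}=TF$.

Put $v=v_{(\mu,\mu')}-v_{(\bar\mu,\bar\mu)}$. Estimate the second term using the summed counts, which have law $\Pi_{2M\bar\mu_i}$. This gives an unbiased estimator of $v$ satisfying (9). Let $V$ and $V'$ be independent copies of it, with covariance $\Sigma$, and put $Z=\langle V,V'\rangle$. Then
$$\mathbb EZ=\|v\|^2,\qquad\operatorname{Var}Z=2v^\top\Sigma v+\operatorname{tr}\Sigma^2=O\big(\|v\|^2/M+D/M^2\big).$$

**Reject if $Z\ge1/18$ or $H(\hat F,T\hat F)\ge1/10$. Otherwise accept.**

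By contraction, $H(\hat F,T\hat F)$ is within $2H(\hat F,F)$ of $H(F,TF)$. By (8), this error tends to zero in probability. By the choice of $C$, the ratio $D/M^2$ is as small as we wish.

If $p=q$, then $v=0$ and $F=TF$, so the test accepts with probability at least $0.9$. If $\mathrm{opt}(p,q)\le m$, then (2) and Proposition 5 force $H(F,TF)\ge1/5$ or $\|v\|\ge1/3$. In either case the test rejects with probability at least $0.9$. This proves the upper bound in (b). ∎

### 5.4 High entropy

Here one heavy block suffices. Fix a constant $t$ much smaller than $\gamma$, and take $M=\lceil C\log n\rceil$ with $C$ large.

Let $\nu$ be a median of the heavy values $\hat\mu_i$, weighted by $\hat\mu_i$. Let $B_1$ be the maximal heavy block with center $\nu$, and let $E$ be the set of remaining heavy indices. If there are no heavy indices, or if $E$ is empty, the argument of §5.2 applies with $D\le1$. Otherwise put
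$$\psi(x)=x\log(x/\nu)-x,\qquad \ell_i=\log(\hat\mu_i/\nu),\qquad W=\sum_{E}\hat\mu_i,\qquad\sigma^2=\sum_{E}\hat\mu_i\ell_i^2.$$
For $i\in E$ we have $|\ell_i|\ge\gamma/\sqrt{\min(\hat\mu_i,\nu)}$. Consequently
$$\hat\mu_i\ell_i^2\ge\gamma^2\quad(i\in E),\qquad\sigma^2\ge\gamma^2|E|,\qquad\sigma^2\ge\gamma^2W/\nu. \tag{11}$$

**Two more statistics.** The empirical estimator of $\sum_E\mu_i$ has variance $O(W/M)$.

To estimate $\sum_E\psi(\mu_i)$, expand $\psi$ at $\hat\mu_i$ to degree $L$, and replace each power by $g_r(X_i;\hat\mu_i)$. The linear coefficient is $\ell_i$. For $r\ge2$, the coefficient has magnitude at most $\hat\mu_i^{1-r}$. By (7), the total bias is $O(n10^{-L})=o(1)$.

We have $(\mu_i-\hat\mu_i)^2+L\mu_i/M\le a^2\hat\mu_i/4$. So by (4), the term of degree $r\ge2$ has standard deviation $O(r2^{-r}/\sqrt M)$. The total variance is $O((\sigma^2+|E|)/M)=O(\sigma^2/M)$.

**The test.** Let $\mathcal C$ be the set of compatible $\rho$ satisfying (10) and two further conditions:

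- $\sum_E\rho_i$ is within $t\sqrt W/10$ of its estimate;
- $\sum_E\psi(\rho_i)$ is within $t\sigma/10$ of its estimate.

Accept if and only if $\rho/n$ has entropy at least $h$ for some $\rho\in\mathcal C$. We have $\mu\in\mathcal C$ with probability at least $0.9$, which proves completeness.

**Soundness.** Suppose $\mu,\rho\in\mathcal C$. We construct a distribution that is indistinguishable from $p$ and has entropy at least that of $\rho/n$.

Let $\xi$ equal $\mu$ on $E$ and $\rho$ elsewhere. By Proposition 5, $\mathrm{TV}(\mathrm{Sym}(\xi),\mathrm{Sym}(\mu))<1/2$.

Put $y_i'=-t\hat\mu_i\ell_i/\sigma$ on $E$, and $y'_i=0$ elsewhere. Let $b=n-\sum_i(\xi_i+y_i')$, so that $|b|\le2t\sqrt W$. Let $y''$ spread the mass $b$ in proportion to $\hat\mu_i$ over the following heavy indices:

- those with $\hat\mu_i\le\nu$, if $b\ge0$;
- those with $\hat\mu_i\ge\nu$, if $b<0$.

Each of these sets has weight at least $W/2$. So $y=y'+y''$ satisfies $\sum_{\text{heavy}} y_i^2/\hat\mu_i\le16t^2$. Since $\xi_i\ge\hat\mu_i/2\ge a^2/2$ on heavy indices, $\xi+y$ is nonnegative. It sums to $n$, and $H(\Pi_{\xi+y},\Pi_\xi)=O(t)$.

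On $E$, we have $|\psi'(\xi_i)-\ell_i|=O(\eta/\sqrt{\hat\mu_i})$. On the support of $y''$, we have $\operatorname{sign}(b)\,\psi'(\xi_i)\le O(\eta/\sqrt\nu)$. Combine these with (11) and the inequality $\psi(x+y)\le\psi(x)+y\psi'(x)+y^2/x$:
$$\sum_{\text{heavy}}\big(\psi(\xi_i+y_i)-\psi(\xi_i)\big)\le-t\sigma\big(1-O(\eta/\gamma)\big)+32t^2\le-t\sigma/2.$$
Because $\mu,\rho\in\mathcal C$, we also have $\sum_{\text{heavy}}(\psi(\xi_i)-\psi(\rho_i))\le t\sigma/5$.

The vectors $\xi+y$ and $\rho$ have the same light entries and the same heavy mass. So $(\xi+y)/n$ has entropy at least that of $\rho/n$. Its symmetrized law is within $1/2+O(t)<3/4$ of $\mathrm{Sym}(\mu)$. By (2), acceptance on the event $\mu\in\mathcal C$ implies $\mathrm{opt}(p)>m$. This proves the upper bound in (d). ∎

## 6. Lower bounds

In this section $D$ is large, and each construction defines its own $n$. For a given $m$, choose $D$ as large as the stated bound on $\mathrm{opt}$ allows.

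We use a soft-covering argument in the style of Wyner [W]. Say that $\sigma\in\{\pm\}^D$ is *far* from $\mathcal T\subseteq\{\pm\}^D$ if
$$\#\{j:\sigma_j=+,\ \tau_j=-\}\ge D/8\quad\text{for every }\tau\in\mathcal T.$$

**Lemma 6.** Let $W_j^\pm$ be distributions with $H^2(W_j^+,W_j^-)\le1/200$ for $j\le D$, and put $W^\sigma=\bigotimes_jW_j^{\sigma_j}$. There is a set $\mathcal T$ such that no test accepts every $W^\tau$ with $\tau\in\mathcal T$ and rejects every $W^\sigma$ with $\sigma$ far from $\mathcal T$, each with probability at least $4/5$.

*Proof.* Let $\mathcal T$ be a list of $\lceil e^{D/64}\rceil$ independent uniform sign vectors. By Hoeffding's inequality, the expected fraction of $\sigma$ that are not far is at most $|\mathcal T|e^{-D/32}=o(1)$.

Let $\bar W_j=(W_j^++W_j^-)/2$ and $\bar W=\bigotimes_j\bar W_j=\mathbb E_\sigma W^\sigma$. Since $\chi^2(W_j^\pm\|\bar W_j)\le H^2(W_j^+,W_j^-)$,
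$$\mathbb E\,\chi^2\Big(\frac1{|\mathcal T|}\sum_{\tau\in\mathcal T}W^\tau\,\Big\|\,\bar W\Big)\le\frac{(1+1/200)^D}{|\mathcal T|}=o(1).$$
So for some $\mathcal T$, the mixture over $\mathcal T$ and the mixture over far $\sigma$ are both within $o(1)$ of $\bar W$. ∎

### 6.1 The exponents 7/6 and 4/3

The exponent $7/6$ is due to [ADJOPS]. The version below has no logarithmic loss.

Let $k=2D$ and $s=Ak$, where $A$ is a large integer constant. Put $\lambda_j=s^2+jAs\in[s^2,2s^2]$ for $j\le k$, and $n=\sum_j\lambda_j=\Theta(D^3)$. Extend $\sigma\in\{\pm1\}^D$ by $\sigma_{D+j}=-\sigma_j$, and define
$$np_j^0=\lambda_j,\qquad np^\sigma_j=\lambda_j+\sigma_js/\sqrt D.$$

**A test that knows $\sigma$.** On each interval $(\lambda_j-As/2,\lambda_j+As/2]$, put $f(x)=\sigma_j\operatorname{sign}(x-\lambda_j-\frac12)$. Put $f=0$ elsewhere. Let $G(\mu)=\mathbb E f(X)$ for $X\sim\Pi_\mu$, so that $G'(\mu)=\mathbb E[f(X)(X-\mu)]/\mu$.

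For $|\mu-\lambda_j|\le s$, compare $f$ with the $j$-th sign function extended to all integers. This gives
$$\sigma_jG'(\mu)\ge2\Pi_\mu(\lambda_j)-\frac2\mu\,\mathbb E\big[|X-\mu|\mathbf 1_{|X-\mu|\ge As/4}\big]\ge\frac cs-\frac8{As}.$$
The constant $c$ comes from Stirling's formula and does not depend on $A$. For large $A$, the right side is at least $c/(2s)$.

Consider the symmetric statistic $S=\sum_if(X_i)$, computed from $\mathrm{Poi}(n)$ samples. Under any distribution,
$$\operatorname{Var}S\le\sum_i\Pr[X_i\ge s^2]\le n/s^2=O(D).$$
Its mean under $p^\sigma$ exceeds its mean under $p^0$ by $\Omega(\sqrt D)$. It also exceeds its mean under $p^\tau$ by $\Omega(\sqrt D)$ whenever $\tau$ differs from $\sigma$ in at least $D/8$ places.

**Closeness.** The difference between the values of $S$ on the two samples has mean zero whenever $p=q$. Averaging over a constant number of repetitions shows that $\mathrm{opt}(p^\sigma,p^0)=O(n)$ for every $\sigma$.

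On the other hand, the standard second-moment calculation gives
$$1+\chi^2\big(\mathbb E_\sigma\Pi_{Mnp^\sigma}\,\|\,\Pi_{Mnp^0}\big)=\mathbb E_{\sigma,\tau}\exp\Big(\sum_{j\le k}\frac{Ms^2\sigma_j\tau_j}{D\lambda_j}\Big)\le e^{2M^2/D}.$$
So accepting $(p^0,p^0)$ while rejecting every $(p^\sigma,p^0)$ requires $\Omega(n\sqrt D)=\Omega(n^{7/6})$ samples. This completes (b).

**General properties.** Take $M=cD$. Let $W_j^\pm$ be the joint law of counts $j$ and $D+j$ from $\mathrm{Poi}(Mn)$ samples when $\sigma_j=\pm$. Then $H^2(W_j^+,W_j^-)=O(c)$, so for small $c$ Lemma 6 supplies a set $\mathcal T$.

Let $\mathcal P$ consist of all relabelings of the $p^\tau$ with $\tau\in\mathcal T$. The statistic $S$ shows that $\mathrm{opt}_{\mathcal P}(p^\sigma)=O(n)$ for every far $\sigma$. By Lemma 6, a single tester needs $\Omega(nD)=\Omega(n^{4/3})$ samples. This completes (c). ∎

### 6.2 A hard convex property

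Put $\theta=D^{-1/3}$, $K=8\lceil D^{5/3}\rceil$ and $x_j=D+j$. The domain consists of $D$ clusters of $K$ elements each. In cluster $j$, put $np_i^\sigma=D(x_j+y_i)$, with offsets as follows.

- If $\sigma_j=+$, half of the offsets are $\theta$ and half are $-\theta$.
- If $\sigma_j=-$, one eighth are $2\theta$, one eighth are $-2\theta$, and the rest are $0$.

The two shapes have the same first three moments. Their fourth moments are $\theta^4$ and $4\theta^4$ respectively. The normalizing constant is $n=KD\sum_jx_j=\Theta(D^{14/3})$.

Take $M=cD^{1/4}$. Let $W_j^\pm$ be the law of the randomly permuted counts of cluster $j$ from $\mathrm{Poi}(Mn)$ samples. Apply Lemma 4 with center $MDx_j$. There $|z_i|=O(\theta\sqrt M)=o(1)$, so
$$H^2(W_j^+,W_j^-)=O(K\theta^8M^4)=O(c^4).$$
Take $\mathcal T$ from Lemma 6. Let $\mathcal P$ be the **convex hull** of all relabelings of the $p^\tau$ with $\tau\in\mathcal T$. Accepting $\mathcal P$ while rejecting every relabeling of every far $p^\sigma$ requires
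$$\Omega(nD^{1/4})=\Omega(n^{59/56})$$
samples. Since $59/56>21/20$, it remains to show that $\mathrm{opt}_{\mathcal P}(p^\sigma)=O(n\log n)$ for far $\sigma$.

**A separating convex function.** Define $\phi$ by $\phi(0)=\phi'(0)=0$ and
$$\phi''(x)=\sum_{j:\sigma_j=+}12\big(4\theta^2-(x-x_j)^2\big)_+.$$
Then $\phi$ is convex, and $0\le\phi'\le128D\theta^3=128$. Put
$$f_j(y)=\phi(x_j)+\phi'(x_j)y+\mathbf 1_{\sigma_j=+}\,(24\theta^2y^2-y^4).$$
Comparing second derivatives shows that $f_j(y)\le\phi(x_j+y)$ for all $y$, with equality when $|y|\le2\theta$.

The function $\Phi(q)=\sum_i\phi(nq_i/D)$ is convex and symmetric. Because the first three moments match,
$$\Phi(p^\sigma)-\Phi(p^\tau)=3K\theta^4\cdot\#\{j:\sigma_j=+,\ \tau_j=-\}.$$
By convexity, every $q\in\mathcal P$ therefore satisfies
$$\Phi(q)\le\Phi(p^\sigma)-\tfrac38DK\theta^4=\Phi(p^\sigma)-\Omega(\sqrt{KD}).$$

**The test.** Let the input $q$ be a member of $\mathcal P$ or a relabeling of $p^\sigma$. Then every $nq_i$ lies in $[D^2,3D^2]$. So a pilot of $O(n\log n)$ samples estimates every $nq_i/D$ within $1/4$, with probability at least $0.99$.

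Assign each $i$ to the center $x_{j(i)}$ nearest to its estimate. Then $y_i=nq_i/D-x_{j(i)}$ lies in $[-1,1]$. For a relabeling of $p^\sigma$, every element is assigned to its true cluster.

By (3), $\mathrm{Poi}(n)$ fresh samples give an unbiased estimate of $\sum_if_{j(i)}(y_i)$ with variance $O(KD)$. This sum equals $\Phi(p^\sigma)$ for relabelings of $p^\sigma$, and it is at most $\Phi(q)$ for $q\in\mathcal P$. Averaging a constant number of repetitions separates the two cases. This completes (d), and the proof of Theorem 1. ∎
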